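\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\cS{\mathcal S}
\newcommand\cQ{\mathcal Q}
\newcommand\cX{\mathcal X}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\Lip{\textsc{Lip}(\kappa,\delta)}
\newcommand\EF{\textsc{Exp-Fat}}
\newcommand\corr[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Crossing estimates on s-embeddings]{A short proof of crossing estimates for the Ising model on general s-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mahfouf's Russo--Seymour--Welsh estimates for the FK-Ising model on s-embeddings whose origami map is $\kappa$-Lipschitz, with $\kappa<1$, above a scale $\delta$. The proof does not need the non-degeneracy assumption \EF, and it applies at all scales larger than a constant multiple of $\delta$. It uses an exact formula for boundary spin correlations in regions cut out by light cones, a maximum principle, and classical correlation inequalities. No scaling limit is taken.
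\end{abstract}

\maketitle

\section{Introduction, main results and perspectives}

\subsection{General context}
Let $G$ be a planar graph. We call its vertices \emph{black} and the vertices of its dual $G^\circ$ \emph{white}. Each edge $e$ carries a coupling $J_e>0$ and separates two white vertices $v_0(e),v_1(e)$. The Ising model gives a spin configuration $\sigma$ on $G^\circ$ the weight $\exp\sum_e J_e\sigma_{v_0(e)}\sigma_{v_1(e)}$. The FK-Ising model is the random-cluster measure on $G^\circ$ with cluster weight $2$ and edge parameters $1-e^{-2J_e}$.

Crossing estimates, which go back to \cite{Rus,SW} for percolation, say that rectangles are crossed with a probability bounded below independently of the scale. For the critical FK-Ising model they were proved on the square lattice in \cite{DHN} and on isoradial graphs in \cite{CS}. Chelkak introduced s-embeddings to treat irregular graphs, and proved crossing estimates for flat s-embeddings of bounded geometry \cite{Che}. Mahfouf \cite{Mah} then obtained them under two assumptions: a Lipschitz condition, which cannot be dropped, and a condition called \EF, which limits how thin the tiles can be. Chelkak and Wei \cite[Remark 1.1]{CW} note that it is not known whether the second one is necessary. We reprove Mahfouf's theorems by a direct argument, which shows that it is not.

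\subsection{Definition of the embedding and the associated scale}
Each edge $e$ of $G$ gives a \emph{quad} $(u_0v_0u_1v_1)$, with $u_0,u_1$ black and $v_0,v_1$ white. Its \emph{corners} are the pairs $c_{jk}=(u_j,v_k)$, and two of them are neighbours if they share a vertex. Consider the double cover of the graph of corners that branches around every vertex and every quad. An \emph{s-embedding} \cite{Che} is given by a complex function $\cX$ on this cover, with opposite values on the two lifts of each corner, such that for neighbouring lifts
\begin{equation}\label{eq:prop}
\cX(c_{jk})=\cX(c_{j,1-k})\cos\theta_e+\cX(c_{1-j,k})\sin\theta_e,\qquad \tan\tfrac{\theta_e}2=e^{-2J_e}.
\end{equation}
The positions $\cS$ of the vertices and the \emph{origami map} $\cQ$ are defined by
\[
\cS(u)-\cS(v)=\cX(u,v)^2,\qquad \cQ(u)-\cQ(v)=|\cX(u,v)|^2 .
\]
Quads are mapped to tangential quadrilaterals, not necessarily convex. As in \cite{Mah}, embeddings are \emph{proper}: the quads do not overlap, none is reduced to a segment, and the regions we consider contain finitely many of them. We identify vertices with their positions.

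\begin{assumption}[$\Lip$]
For all vertices $w,w'$ with $|w-w'|\ge\delta$, one has $|\cQ(w)-\cQ(w')|\le\kappa|w-w'|$. Here $\kappa<1$ and $\delta>0$.
\end{assumption}

In particular, all sides of quads are shorter than $\delta$.

\subsection{Main results}
Consider a proper s-embedding that covers $[-20\ell,20\ell]^2$ and satisfies $\Lip$. Let $\cR^\delta$ be a discrete domain whose four boundary arcs follow the sides of $[-\ell,\ell]\times[-3\ell,3\ell]$ within distance $10\delta$. Merge the spins of the top arc into one spin $\sigma_{\rm top}$ and those of the bottom arc into another spin $\sigma_{\rm bot}$. The two other arcs are free.

\begin{theorem}\label{thm:spin}
There are $L_0,c_0>0$, depending only on $\kappa$, such that $\ell\ge L_0\delta$ implies
\[
\mathbb E^{\circ\bullet\circ\bullet}_{\cR^\delta}[\sigma_{\rm top}\sigma_{\rm bot}]\ge c_0 .
\]
The same holds for the dual model.
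\end{theorem}

Let $\Box^\delta(\ell)$ approximate the annulus $[-3\ell,3\ell]^2\setminus(-\ell,\ell)^2$ within $10\delta$, with free boundary conditions on both boundary components.

\begin{theorem}\label{thm:circuit}
There are $L_0,p_0>0$, depending only on $\kappa$, such that $\ell\ge L_0\delta$ implies
\[
\mathbb P^{\rm free}_{\Box^\delta(\ell)}[\text{an open circuit surrounds the inner boundary}]\ge p_0 .
\]
The same holds for the dual model.
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{Mah} have the same conclusions for $\ell\ge L_0\rho$, under the additional assumption $\EF(\delta,\rho)$: once the quads with inradius at least $\delta e^{-\rho/\delta}$ are removed, the remaining vertex-connected components have diameter at most $\rho$. A quad with consecutive sides $a_1,\dots,a_4<\delta$ has half-perimeter $a_1+a_3$ and area at most $(a_1a_2+a_3a_4)/2$, so its inradius is less than $\delta/2$. Some quad must be removed, so $\EF(\delta,\rho)$ forces $\rho\ge\delta\log2$. The theorems above therefore contain those of \cite{Mah}.
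\end{remark}

Both theorems follow from the next one. A path of $G$ is \emph{dual-open} if the edges of $G^\circ$ that it crosses are closed.

\begin{theorem}\label{thm:main}
Let $R=20/(1-\kappa)$. There are $L,p_1>0$, depending only on $\kappa$, with the following property. Take a proper s-embedding that satisfies $\Lip$ and covers $B(z_0,R\ell)$, where $\ell\ge L\delta$. Take the FK-Ising measure on any finite graph that includes all quads meeting this ball, with arbitrary wirings. Then, with probability at least $p_1$, the ball $B(z_0,2\ell)$ contains no dual-open path of diameter at least $\ell$.
\end{theorem}

\subsection{Novelties of the paper and related works}
The proof in \cite{Mah} welds pieces of square lattice to the embedding and argues by contradiction in a scaling limit. It relies on the regularity theory of \cite{CLR}, which is where \EF\ enters, on the boundary analysis of \cite{CS}, on quasiconformal maps, and on an argument from \cite{DGP} to reach free boundary conditions. Under bounded geometry there is a second route, outlined in \cite[Remark 1.2]{CW}, which also uses that regularity theory. We use none of these tools.

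Instead, we cut the model exactly along light cones of the Minkowski space containing the graph of $\cQ$. In the resulting domains, a weighted sum of the correlations between two complementary boundary arcs equals an increment of $\cQ$ plus a linear function (Proposition~\ref{prop:flux}). A maximum principle bounds the probability that a boundary spin is connected to a given distance (Proposition~\ref{prop:arm}). A dual-open path across the domain would disconnect the two arcs, and comparing the two estimates shows that it is absent with positive probability.

Several ingredients have precedents. The hyperbolas of Section~\ref{sub:cables} are used in \cite[Section 3]{Mah} to slice quads. Formula \eqref{eq:cauchy} is a discrete contour integral in the spirit of \cite{Smi}, and is closely related to the linear-algebraic description of boundary correlations in \cite{Lis1,GP}. Boundary positivity along level lines of $\cQ$ plus a linear function was found in \cite[Section 5]{Che} and is central to \cite{CW}; our light cones are envelopes of such lines. Using convexity to control signs in a contour identity is familiar from parafermionic observables, see e.g.\ \cite{DST}. Proposition~\ref{prop:arm} is a boundary version of Park's comparison principle \cite[Proposition 2.11]{Che} for Smirnov's function $H$. Deducing crossings from matching estimates on boundary connections goes back to \cite{DHN}. We prove everything we need, apart from the classical facts listed in Section~\ref{sub:classical}.

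\section{Definitions and the formalism of cables}

\subsection{Classical inputs}\label{sub:classical}
We use the following facts on finite ferromagnetic models; see \cite{FV,GHS,Gri}.

\emph{Griffiths' inequality.} Expectations of products of spins increase when a coupling is increased or when spins are fixed to $+$.

\emph{The GHS inequality.} Truncated two-point functions decrease as nonnegative external fields increase. Thus, if the spins outside a set $V$ are fixed to $+$ in $\corr{\cdot}^+$ and deleted in $\corr{\cdot}_V$, then
\begin{equation}\label{eq:ghs}
\corr{\sigma_v\sigma_{v'}}^+\le\corr{\sigma_v\sigma_{v'}}_V+\corr{\sigma_v}^+\corr{\sigma_{v'}}^+\qquad(v,v'\in V).
\end{equation}

\emph{The FK measure.} One has $\corr{\sigma_v\sigma_{v'}}=\mathbb P[v\leftrightarrow v']$, and increasing events are positively correlated (FKG). Given the states of some edges, the other edges follow the FK measure with the induced wiring. This measure increases stochastically with the wiring.

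We also use Hopf's theorem that the tangent of a piecewise smooth Jordan curve without cusps turns by $\pm2\pi$, the sign being given by the orientation.

\subsection{Cables and cells}\label{sub:cables}
Fix a quad with coupling $J$, and neighbouring lifts of $c_{00}$ and $c_{01}$. Let $(\xi_0,\xi_1)$ be the solution of
\begin{equation}\label{eq:ode}
\dot f_0=f_1,\qquad \dot f_1=f_0
\end{equation}
on $[0,2J]$ that starts from $(\cX(c_{00}),-\cX(c_{01}))$. Since $1/\sin\theta=\cosh 2J$ and $\cot\theta=\sinh 2J$, equation \eqref{eq:prop} says that $\xi_k(2J)=\pm\cX(c_{1k})$. The quantities $\xi_0^2-\xi_1^2$, $|\xi_0|^2-|\xi_1|^2$ and $\Im(\bar\xi_0\xi_1)$ are constant in time. Hence
\[
y(t):=v_0+\xi_0(t)^2=v_1+\xi_1(t)^2
\]
is an arc of hyperbola from $u_0$ to $u_1$, on which $\cQ(v_0)+|y-v_0|=\cQ(v_1)+|y-v_1|$. We call it a \emph{cable} and measure its length by $t$, so that the total length is $2J$. Starting from $u_1$ gives the same cable, traversed backwards.

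The pairs $\pm(\xi_0,\xi_1)$ are the \emph{determinations} of $\xi$ on the oriented cable. Reversing the orientation changes the sign of one component. We also index the components by the white vertices.

As the quad is not a segment, $\Im(\bar\xi_0\xi_1)\ne0$. The segments $[v_0,y(t)]$ and $[v_1,y(t)]$ therefore turn monotonically, in opposite directions, and sweep out two sectors. The oriented boundaries of the sectors add up to the boundary of the quad, so by winding numbers the sectors tile the quad.

We draw the edges of $G$ as cables. The face of a white vertex $v$ is then a \emph{cell} $C_v$, star-shaped about $v$. Since $|\xi_k|^2$ is convex in $t$, we have $C_v\subset B(v,\delta)$. Extend $\cQ$ by
\[
\cQ(z)=\cQ(v)+|z-v|,\qquad z\in C_v .
\]
This extension is continuous, hence $1$-Lipschitz on any convex covered region. Applying $\Lip$ to the white vertices of the cells containing $z$ and $w$ gives
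\begin{equation}\label{eq:lip}
|\cQ(z)-\cQ(w)|\le\kappa|z-w|+3\delta .
\end{equation}
For an angle $\varphi_0$, set $h(z)=\cQ(z)+\Re(e^{-i\varphi_0}z)$. If $z\in C_v$ and $\xi^2=z-v$, then
\begin{equation}\label{eq:h}
h(z)-h(v)=2Y^2,\qquad\text{where } Y=\Re(e^{-i\varphi_0/2}\xi).
\end{equation}

A cable may be divided into pieces, a piece of length $t$ being an edge with coupling $t/2$ between the two adjacent white vertices. This does not change the Ising model. Nor does it change the FK model, if an edge is declared open when one of its pieces is open.

\subsection{Kadanoff--Ceva formalism on cables}\label{sub:kc}
We need the fermions of \cite{KC} with a disorder that moves continuously. Let $\cG$ be a finite connected graph on the sphere whose edges have lengths. Put spins on its faces, with weight $\exp(\frac12\int_\cG\sigma\sigma'\,dt)$, where $\sigma,\sigma'$ are the spins on the two sides. Fix a vertex $u_*$ and a face $v_*$. If $y\in\cG$ lies on the boundary of a face $v$, choose a path $\lambda$ in $\cG$ from $u_*$ to $y$, counted modulo $2$ and called a \emph{string}. Set
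\[
X_v(y)=\Big\langle\sigma_v\sigma_{v_*}\exp\Big(-\int_\lambda\sigma\sigma'\,dt\Big)\Big\rangle .
\]
The exponential reverses the sign of the interaction along $\lambda$. At $u_*$, the empty string gives $\corr{\sigma_v\sigma_{v_*}}$.

\begin{itemize}
\item[(F1)] Two strings differ by the boundary of a set $A$ of faces. Flipping the spins in $A$ shows that the two values of $X_v(y)$ differ by the factor $(-1)^{\mathbf 1_A(v)+\mathbf 1_A(v_*)}$. So when $y$ goes once around $v$, dragging its string, $X_v$ changes sign if $v\ne v_*$ and does not if $v=v_*$. Signs of $X$ always refer to these factors, and thus make sense even where $X$ vanishes.
\item[(F2)] Let $y$ move along an edge with sides $v,v'$. By differentiation, $(X_v,X_{v'})$ solves \eqref{eq:ode} if the string is being shortened, and $(X_v,-X_{v'})$ does if it is being lengthened. This solution and its negative are the \emph{determinations} of $X$ on the oriented edge.
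\item[(F3)] By (F2), $d(X_v^2)=d(X_{v'}^2)$. This one-form on $\cG$ has zero integral around every face. Hence there are a continuous function $H$ on $\cG$ with $H(u_*)=0$, and numbers $H(v)$, such that $H(v)-H(y)=X_v(y)^2$ for all $y\in\partial v$.
\end{itemize}

\section{Construction of special domains}\label{sec:domains}

In this section and in Section~\ref{sub:block}, the embedding covers $B(0,R)$ and $\delta$ is small in terms of $\kappa$. The positive constants $c,C$ depend only on $\kappa$ and may change from line to line.

\subsection{Discs and lenses}
For $o,z\in B(0,R)$, put
\[
d_o(z)=\cQ(z)-\cQ(o)+|z-o|,\qquad D(o,\tau)=\{z\in B(0,R):d_o(z)<\tau\}.
\]
We call $D(o,\tau)$ a \emph{disc}. It is the projection of the part of the graph of $\cQ$ that lies in the past light cone of $(o,\cQ(o)+\tau)$. The function $d_o$ is $2$-Lipschitz, is nondecreasing along rays from $o$, and satisfies $d_o(z)\ge(1-\kappa)|z-o|-3\delta$. A disc is \emph{large} if $|o|\le7$ and $1-\kappa\le\tau\le10$. Large discs lie in $B(0,R-2)$, and all our discs will lie in $B(0,R-1)$.

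Let $\angle_o(w,z)$ be the angle between $w-o$ and $z-o$. Then $|w-z|\le\big||w-o|-|z-o|\big|+|z-o|\,\angle_o(w,z)$, so \eqref{eq:lip} gives
\begin{equation}\label{eq:polar}
(1-\kappa)|w-z|\le|d_o(w)-d_o(z)|+|z-o|\,\angle_o(w,z)+3\delta .
\end{equation}

A \emph{lens} is a disc, or a connected component of the intersection of two discs. We take the discs \emph{generic}: their boundaries avoid the vertices, cross the cables transversally, and cross each other transversally away from the cables. This excludes finitely many values of $\tau$ for the first disc, and then finitely many for the second.

Inside $C_v$, the disc $D(o,\tau)$ coincides with the interior of an ellipse with foci $o$ and $v$. So a lens $\Omega$ meets each cell in a set that is empty or star-shaped about $v$. The \emph{model on $\Omega$} has a spin at each white vertex in $\Omega$ and an edge for each piece of cable in $\Omega$, with no wiring. We denote it by $\corr{\cdot}_\Omega$ and $\mathbb P_\Omega$. The points where cables meet $\partial\Omega$ are called \emph{leaves}. For any other $z\in\partial\Omega$, let $v(z)$ be the white vertex of its cell, and write $\sigma_z=\sigma_{v(z)}$. We write $o$ for the centre of the disc whose boundary contains $z$.

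\begin{lemma}\label{lem:lens}
A lens $\Omega$ is a Jordan domain. Along its counterclockwise boundary, $\varphi=\arg(z-o)$ can be chosen increasing, with total increase $2\pi$. The roots $\xi=\sqrt{z-v(z)}$ can be chosen continuous between leaves and so that the following hold.
\begin{enumerate}
\item On smooth arcs, with $dm=|d\xi|$,
\begin{equation}\label{eq:dm}
d\xi=ie^{i\varphi/2}\,dm,\qquad \Re(e^{-i\varphi/2}\xi)\,dm=\tfrac12|z-o|\,d\varphi .
\end{equation}
\item At each leaf, the two values of $\xi$ belong to one determination on the cable oriented outwards.
\item After a full turn, $\xi$ changes sign.
\end{enumerate}
\end{lemma}

\begin{proof}
By genericity, $\partial\Omega$ consists of disjoint Jordan curves made of elliptic arcs. Follow one of them with $\Omega$ on the left. Let $\nu$ be the argument of the outer normal, which jumps by the exterior angle between consecutive arcs. The normal to an ellipse bisects the focal directions, so we can set
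\[
\varphi=\nu-\alpha,\qquad \xi=|z-v|^{1/2}e^{i(\nu+\alpha)/2},\qquad\text{with }|\alpha|<\pi/2 .
\]
On smooth arcs, $d\xi=dz/(2\xi)$, $dz=ie^{i\nu}|dz|$ and $|z-o|\,d\varphi=\cos\alpha\,|dz|$. These give \eqref{eq:dm} and show that $\varphi$ increases.

At a leaf, $\arg(z-o)$ increases on both sides, so there is no cusp. The jump of $\varphi$ is a multiple of $2\pi$ of modulus less than $2\pi$, hence zero. Where the boundaries of two discs meet, $\nu$ jumps by an angle in $(0,\pi)$. There $\nu+\alpha$ is continuous for the same reason, so $\varphi$ jumps upwards.

Thus $\varphi$ increases along the whole curve. Its total change equals that of $\nu$, which is $\pm2\pi$. So the sign is $+$, the curve is an outer boundary, and $\Omega$ has no holes. This also proves (3).

For (2), use \eqref{eq:h} with $\varphi_0$ the value of $\varphi$ at the leaf. There $h$ and $d_o$ have the same outward derivative along the cable, and it is positive. For a determination, this derivative equals $4Y_vY_{v'}$. So the determinations are the choices of roots for which $Y_v$ and $Y_{v'}$ have the same sign. Our roots give $Y=|\xi|\cos\alpha>0$ on both sides.
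\end{proof}

Collapsing $\partial\Omega$ to a single vertex $u_*$ turns the cables in $\Omega$ into a graph $\cG_\Omega$ on the sphere. Its faces, one for each spin, are simply connected. Hence $\cG_\Omega$ is connected and Section~\ref{sub:kc} applies.

\subsection{An exact formula for boundary correlations}

\begin{proposition}\label{prop:flux}
Let two points $p,q$ divide the boundary of a lens $\Omega$ into arcs $I,I'$. Let $\varphi_0$ be the value of $\varphi$ at $p$, or any intermediate value if $\varphi$ jumps there. Set $h(z)=\cQ(z)+\Re(e^{-i\varphi_0}z)$ and $s(z)=|\sin\frac{\varphi(z)-\varphi_0}2|$. Then
\begin{equation}\label{eq:flux}
h(p)-h(q)=2\int_I\int_{I'}\corr{\sigma_z\sigma_{z'}}_\Omega\,s(z)s(z')\,dm(z')\,dm(z).
\end{equation}
\end{proposition}

\begin{proof}
We first show that at every smooth point $z\in\partial\Omega$,
\begin{equation}\label{eq:cauchy}
-2\xi(z)=\oint\corr{\sigma_z\sigma_{z'}}_\Omega\,d\xi(z').
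\end{equation}
The integral is over one counterclockwise turn starting from $z$, and does not include the jumps of $\xi$ at the leaves.

Take $v_*=v(z)$. On each cable, multiply a determination of $\xi$ by a determination of $X$ to get $(\Theta_v,\Theta_{v'})=(\xi_vX_v,\xi_{v'}X_{v'})$. This pair is defined up to a common sign and does not depend on the orientation. By \eqref{eq:ode}, $d\Theta_v=d\Theta_{v'}$. On each arc of $\partial\Omega$ in $C_v$, let $\Theta_v=\pm\xi\corr{\sigma_v\sigma_{v_*}}_\Omega$.

We claim that the signs can be chosen so that every $\Theta_v$ is continuous along $\partial(C_v\cap\Omega)$, except at $z$. Each constraint relates two cables that are consecutive around a face of $\cG_\Omega$. The constraints therefore form the medial graph of $\cG_\Omega$, with the edge between $u_*$ and $v_*$ at $z$ removed. By planarity, it suffices to check their compatibility around each face $v\ne v_*$ and each black vertex in $\Omega$.

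Around such a face, both $\xi_v$ and $X_v$ change sign. At a black vertex of degree $n$, orient all cables away from it. Passing from cable to cable once around the vertex multiplies the determination of $\xi$ by $(-1)^{n+1}$: each cable contributes the minus sign in its initial condition, and $\cX$ branches. A string ending at the vertex contains an odd number of these cables, so by (F2) the factor for $X$ is also $(-1)^{n+1}$. The claim follows.

At a leaf, the two spin correlations belong to one determination of $X$ for the outward orientation, by (F2). Lemma~\ref{lem:lens}(2) then shows that, up to a global sign, $\Theta(z')=\xi(z')\corr{\sigma_z\sigma_{z'}}_\Omega$ along the whole boundary. Now add up the increments of all the $\Theta_v$, counterclockwise around the sets $C_v\cap\Omega$. The total is the discrepancy $-2\xi(z)$ at $z$. Each cable is traversed once in each direction and cancels, which leaves the right side of \eqref{eq:cauchy}.

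To deduce \eqref{eq:flux}, order the boundary starting from $p$, so that $\varphi\in[\varphi_0,\varphi_0+2\pi]$. Let $Y=\Re(e^{-i\varphi_0/2}\xi)$. Then $dY=-s\,dm$ by \eqref{eq:dm}. Since $\xi$ changes sign after a full turn, \eqref{eq:cauchy} gives
\[
2Y(z)=\Big(\int_{z'>z}-\int_{z'<z}\Big)\corr{\sigma_z\sigma_{z'}}_\Omega\,s(z')\,dm(z').
\]
The function $h$ is continuous, and $dh=4Y\,dY$ by \eqref{eq:h}. Integrate this from $p$ to $q$. The pairs with both points before $q$ cancel by antisymmetry, and \eqref{eq:flux} remains.
\end{proof}

\subsection{A one-arm estimate}
For $z\in\partial\Omega$, let $b_r(z)$ be the expectation of $\sigma_z$ in the model on $\Omega$ with all spins outside $B(z,r)$ fixed to $+$.

\begin{proposition}\label{prop:arm}
If $\Omega$ is a lens formed by large discs and $C\delta\le r\le c$, then
\[
b_r\,dm\le Cr^{-1}\,d\varphi\qquad\text{on }\partial\Omega .
\]
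\end{proposition}

\begin{proof}
By Griffiths' inequality, we may replace $\Omega$ by the disc $D=D(o,\tau)$ whose boundary contains $z$. Define $h$ with $\varphi_0=\varphi(z)$, and subtract a constant so that $h(z)=0$. For $w\in\overline D$,
\[
-h(w)=\big(\tau-d_o(w)\big)+|w-o|\big(1-\cos\angle_o(w,z)\big)\ge0 .
\]
Let $\Delta$ be the set of $w\in D$ with $d_o(w)<\tau-(c_1r)^2$ or $\angle_o(w,z)>c_1r$. It is open and star-shaped about $o$. By \eqref{eq:polar}, it contains $D\setminus B(z,r)$ if $c_1=c_1(\kappa)$ is small. Since $|w-o|\ge d_o(w)/2$, the formula for $h$ shows that $h\le-2a$ on $\overline\Delta$, with $a=cr^2$.

The cells meeting $\Delta$ are connected to each other across cable points in $\Delta$. Choose a spanning tree of these connections, and cut $\cG_D$ at the corresponding points. The graph stays connected, and these cells merge into one face $v_*$, which touches $\partial D$. Let $X,H$ be as in Section~\ref{sub:kc} for the cut graph. Then $H=0$ at the leaves and $H(v_*)=1$. By Griffiths' inequality,
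\[
b_r(z)^2\le\corr{\sigma_z\sigma_{v_*}}^2=H(v(z)).
\]

Consider $\Psi=h+2aH$ on the cable points and the white vertices in $\overline D$, where $H(v)=1$ for the merged cells. By \eqref{eq:h} and (F3),
\begin{equation}\label{eq:psi}
\Psi(y)-\Psi(v)=2\big(Y_v(y)^2-aX_v(y)^2\big),\qquad y\in\partial C_v .
\end{equation}
We claim that $\Psi\le0$. This holds at the leaves. It also holds at the merged white vertices and at the cable points in $\overline\Delta$, where $h\le-2a$ and $H\le1$. For any other white vertex $v$, (F1) gives a point $y\in\partial C_v$ with $X_v(y)=0$, and then $\Psi(v)\le\Psi(y)$.

Suppose that $\max\Psi>0$. The maximum is then attained at a cable point $y$, which is not a leaf and is not in $\overline\Delta$. Among such points, choose $y$ with $h(y)$ maximal. Some oriented cable leaving $y$ has a determination with $Y_v(y),Y_{v'}(y)\ge0$. Indeed, in the interior of a cable one of the two orientations works. At a black vertex, $\Re(e^{-i\varphi_0/2}\cX)$ branches, so its values on some pair of neighbouring lifts have a nonpositive product; the cable between them works.

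Take any determination of $X$ on this cable. By \eqref{eq:psi} and maximality, the four numbers $Y_v\pm\sqrt aX_v$ and $Y_{v'}\pm\sqrt aX_{v'}$ are nonnegative at $y$. By \eqref{eq:ode}, they are then nondecreasing along the cable, and so is $\Psi$. Meanwhile $h$ increases strictly, because $\Im(\bar\xi_v\xi_{v'})\ne0$ prevents $Y_v$ and $Y_{v'}$ from both vanishing. This contradicts the choice of $y$ and proves the claim.

At $v(z)$, the claim gives $2a\,b_r(z)^2\le-h(v(z))=2Y(z)^2$. Thus $b_r(z)\le Cr^{-1}\Re(e^{-i\varphi/2}\xi)$, and \eqref{eq:dm} finishes the proof.
\end{proof}

\section{Proof of the main theorems}

\subsection{Blocking a single dual path}\label{sub:block}
Paths are now simple curves drawn along the cables.

\begin{proposition}\label{prop:block}
There are $\eta,p_2>0$, depending only on $\kappa$, such that the following holds when $\delta\le\eta^2$. Let $K\subset B(0,2)$ be a path of diameter at least $1$. Take any FK measure as in Theorem~\ref{thm:main}, with $z_0=0$ and $\ell=1$. With probability at least $p_2$, no dual-open path is within Hausdorff distance $\eta$ of $K$.
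\end{proposition}

\begin{proof}
We take $\eta$ small and fix it at the end. The constants $c,C$ do not depend on it.

\medskip\noindent\textbf{Step 1: a lens whose boundary approaches $K$ in only two places.}
Choose $p,q\in K$ maximizing $\cQ(p)+\cQ(q)+|p-q|$. Then $q$ maximizes $d_p$ on $K$, and $p$ maximizes $d_q$ on $K$. As $K$ has diameter at least $1$, both $d_p(q)$ and $d_q(p)$ are at least $c$.

Let $o$ be the point at distance $5$ from $q$ on the ray from $q$ through $p$. For $w\in K$,
\begin{equation}\label{eq:two}
d_o(q)-d_o(w)=\big[d_p(q)-d_p(w)\big]+\big[|w-p|+|p-o|-|w-o|\big],
\end{equation}
and both brackets are nonnegative. Suppose their sum is at most $12\eta$. The first bracket then gives $|w-p|\ge c$. As $|p-o|\ge1$, the second is at least $c\,\angle_p(w,q)^2$. So \eqref{eq:polar}, with centre $p$, gives $|w-q|\le C\sqrt\eta$.

Let $D_q=D(o,\tau)$ with a generic $\tau$ between $d_o(q)-4\eta$ and $d_o(q)-3\eta$. This is a large disc. Since $d_o$ is $2$-Lipschitz, $D_q$ is disjoint from $\overline B(q,\eta)$, and
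\begin{equation}\label{eq:near}
z\notin D_q\ \text{ and }\ \operatorname{dist}(z,K)\le4\eta\quad\Longrightarrow\quad|z-q|\le C\sqrt\eta .
\end{equation}
Taking $w=p$ in \eqref{eq:two} shows that $B(p,c)\subset D_q$. Let $\hat q$ be the point of $\partial D_q$ on $[o,q]$. By \eqref{eq:polar}, $|\hat q-q|\le C\eta$. Let
\[
A_q=\{z\in\partial D_q:\angle_o(z,\hat q)\le\varepsilon\},\qquad\varepsilon=C\sqrt\eta,
\]
with $C$ so large that $A_q$ contains all points of $\partial D_q$ within $4\eta$ of $K$. By \eqref{eq:polar}, this arc has diameter at most $C\varepsilon$.

Define $D_p,\hat p,A_p$ symmetrically. Then $A_q\subset D_p$, so $A_q$ lies on the boundary of a single component $\Omega$ of $D_p\cap D_q$. A path within Hausdorff distance $\eta$ of $K$ meets the complements of both discs. By \eqref{eq:near}, it therefore contains a crosscut of $\Omega$ from $A_q$ to $A_p$. This applies to $K$ itself, so $A_p\subset\partial\Omega$.

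\medskip\noindent\textbf{Step 2: the two sides are correlated.}
Let $I,I'$ be the arcs of $\partial\Omega$ between $\hat p$ and $\hat q$. For subsets $A\subset I$ and $A'\subset I'$, put
\[
W(A,A')=\int_A\int_{A'}\corr{\sigma_z\sigma_{z'}}_\Omega\,dm(z')\,dm(z).
\]
Apply Proposition~\ref{prop:flux} to $\hat p,\hat q$. Here $\varphi_0=\arg(p-q)$, so $h(p)-h(q)=d_q(p)$. Hence
\begin{equation}\label{eq:lower}
2W(I,I')\ge h(\hat p)-h(\hat q)\ge d_q(p)-C\eta\ge c .
\end{equation}

\medskip\noindent\textbf{Step 3: the arcs $A_p$ and $A_q$ contribute little.}
We show that
\begin{equation}\label{eq:ends}
W(I\cap A_q,I')\le C\varepsilon^{1/3}.
\end{equation}
Let $r=\varepsilon^{1/3}$, $z\in I\cap A_q$ and $z'\in I'$. Let $V$ be the set of spins of $\Omega$ in $B(\hat q,2r)\cup B(z',r)$. Note that $B(z,r)\subset B(\hat q,2r)$. By Griffiths' inequality and \eqref{eq:ghs},
\begin{equation}\label{eq:split}
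\corr{\sigma_z\sigma_{z'}}_\Omega\le\corr{\sigma_z\sigma_{z'}}_V+b_r(z)b_r(z').
\end{equation}
By Proposition~\ref{prop:arm}, the last term contributes at most $C\varepsilon/r^2$ to \eqref{eq:ends}.

The first term vanishes if $|z'-\hat q|\ge4r$, since no edge then joins the two balls. Otherwise, all cables between spins of $V$ lie in $B(\hat q,6r)$, and $z,z'$ lie on opposite sides of $\hat q$ in an arc $A\subset\partial D_q\cap\partial\Omega$ of angular size $Cr$. By \eqref{eq:polar}, a generic disc $D'=D(\hat q,\tau')$ with $\tau'$ of order $r$ contains both $A$ and $B(\hat q,6r)$. Let $\Omega'$ be the component of $D_q\cap D'$ with $A$ on its boundary. By Griffiths' inequality, $\corr{\sigma_z\sigma_{z'}}_V\le\corr{\sigma_z\sigma_{z'}}_{\Omega'}$.

Apply Proposition~\ref{prop:flux} in $\Omega'$, to $\hat q$ and to the point where $\varphi$ takes or jumps over the value $\varphi_0=\varphi(\hat q)-\pi$. The integrand in \eqref{eq:flux} is nonnegative, and $s\ge1/\sqrt2$ on $A$. The measure $m$ on $A$ is the same for $\Omega$ and $\Omega'$. So the first term of \eqref{eq:split} contributes at most the oscillation of $h$ on $D'$, which is at most $Cr$. Since $\varepsilon/r^2=r$, this proves \eqref{eq:ends}.

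The same bound holds with $I,I'$ exchanged, or with $A_p$ in place of $A_q$. Let $I_0,I_0'$ be the arcs $I,I'$ with $A_p\cup A_q$ removed. We now fix $\eta$ so small that, by \eqref{eq:lower} and \eqref{eq:ends},
\begin{equation}\label{eq:middle}
W(I_0,I_0')\ge c .
\end{equation}

\medskip\noindent\textbf{Step 4: from correlations to a probability.}
Let $F$ be the set of edges of the model on $\Omega$ whose cable pieces come within $\eta$ of $K$. Let $E$ be the event that no dual-open crosscut of $\Omega$ from $A_p$ to $A_q$ stays within $\eta$ of $K$. It is increasing and depends only on $F$.

Take $z\in I_0$ and $z'\in I_0'$. Such a crosscut separates them, so $\{v(z)\leftrightarrow v(z')\}\subset E$. Conditioning on the edges of $F$ gives
\[
\corr{\sigma_z\sigma_{z'}}_\Omega\le\mathbb P_\Omega[E]\,\corr{\sigma_z\sigma_{z'}}^+,
\]
where $\corr{\cdot}^+$ fixes to $+$ the endpoints of the edges of $F$. These spins separate $v(z)$ from $v(z')$, because $K$ contains a crosscut. They lie within $2\eta$ of $K$, whereas $z$ and $z'$ are more than $4\eta$ away from $K$. Therefore
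\[
\corr{\sigma_z\sigma_{z'}}^+=\corr{\sigma_z}^+\corr{\sigma_{z'}}^+\le b_\eta(z)b_\eta(z').
\]
Integrating, \eqref{eq:middle} and Proposition~\ref{prop:arm} give $c\le C\eta^{-2}\,\mathbb P_\Omega[E]$.

Finally, divide the cables of the original model at $\partial\Omega$. The law of the pieces in $\Omega$ dominates $\mathbb P_\Omega$, so $E$ has probability at least $c\eta^2$ in the original model. By Step~1, on $E$ no dual-open path is within Hausdorff distance $\eta$ of $K$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=\eta^{-2}$, and rescale so that $z_0=0$ and $\ell=1$. Classify the paths in $B(0,2)$ of diameter at least $1$ by the set of squares of the grid $\frac\eta2\mathbb Z^2$ that they meet. There are at most $N=N(\eta)$ classes, and two paths in one class are within Hausdorff distance $\eta$. Apply Proposition~\ref{prop:block} to one path in each class. The resulting events are increasing, so by FKG they all occur with probability at least $p_1=p_2^N$.
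\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:spin} and~\ref{thm:circuit}]
Let $\Sigma$ be a polygonal line of length at most $16\ell$, and suppose that the model includes all quads within $\ell/4$ of $\Sigma$. Put $\ell'=\ell/(4R)$, and choose at most $64R+2$ points $z_i\in\Sigma$ such that every point of $\Sigma$ is within $\ell'/2$ of one of them. A path from $\Sigma$ to distance $\ell/4$ from $\Sigma$ has a subpath of diameter at least $\ell'$ in some $B(z_i,2\ell')$. Let $\ell\ge4RL\delta$. By Theorem~\ref{thm:main} and FKG, with probability at least $p_1^{64R+2}$ no such path is dual-open.

For Theorem~\ref{thm:circuit}, take $\Sigma=\partial[-2\ell,2\ell]^2$. On the event above, no dual-open path crosses the annulus, so there is an open circuit.

For Theorem~\ref{thm:spin}, add to $\cR^\delta$ the missing quads that meet $[-\ell/2,\ell/2]\times[-5\ell,5\ell]$, keeping the two arcs wired. The upper ones are attached only to $\sigma_{\rm top}$ and the lower ones only to $\sigma_{\rm bot}$, so the law in $\cR^\delta$ is unchanged. Take $\Sigma=\{0\}\times[-4\ell,4\ell]$. On the event above, planar duality gives an open vertical crossing of $[-\ell/4,\ell/4]\times[-4\ell,4\ell]$, up to an error $2\delta$. It joins the bottom arc to the top arc inside $\cR^\delta$. The probability of such a connection is $\mathbb E^{\circ\bullet\circ\bullet}_{\cR^\delta}[\sigma_{\rm top}\sigma_{\rm bot}]$.

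For the dual statements, exchange the colours and replace $\cX,\theta_e,\cQ$ by $i\cX$, $\frac\pi2-\theta_e$, $-\cQ$. This gives an s-embedding of the dual model that satisfies the same assumption $\Lip$.
\end{proof}

\section{Examples and further perspectives}
If $\cQ$ oscillates by at most $\delta$, then $\textsc{Lip}(\frac12,2\delta)$ holds. This covers critical isoradial graphs of radius $\delta$, and the circle patterns of \cite{Lis2} with radii at most $\delta$. For these models, the estimates hold with absolute constants, with no condition on the angles or on the ratios of the radii.

The constants in the proof are effective, but the last use of FKG makes $p_1$ very small. The argument also does not produce clusters that touch a rough free boundary. That stronger property is proved in \cite{CW} under bounded geometry, and we do not know in what form it holds under $\Lip$ alone.

\end{document}
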